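# Photoemission spectral functions and the scale of inhomogeneity in doped transition metal oxides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lightly doped titanates show an intense incoherent photoemission peak, which dynamical mean field theory has attributed to inhomogeneity on an undetermined length scale. We treat this problem rigorously in finite dimensions. For the Hubbard model with arbitrary site energies in $d=2,3$, we bound the weight at finite binding energy by the spatial average of the $d$-th power of the local depth of the Fermi sea, uniformly in the repulsion. We obtain the exact dilute-limit spectra of the homogeneous system and of the binary alloy, which show that the bound is sharp in $d=3$. We also prove that at strong coupling the width of the angle-integrated peak determines the length scale of the inhomogeneity.

---

SrTiO$_3$ is a $3d^0$ band insulator which becomes metallic when a few electrons are supplied by substitution or by oxygen vacancies. The carriers behave as nearly free electrons in transport. Photoemission nevertheless finds, besides the band at the Fermi level, a strong feature near 1.3 eV that resembles the lower Hubbard band of the Mott insulator LaTiO$_3$ [1,2]. We ask what this feature implies about the electronic system.

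We begin with what is known.

1) Kajueter, Kotliar, Sarma and Barman [1] argued that homogeneous Hubbard models cannot produce the feature. They reproduced it in infinite dimensions, with an approximate impurity solver, both for a binary alloy and for a macroscopic mixture of metal and Mott insulator. They concluded that angle-integrated spectra do not fix the length scale of the inhomogeneity.

2) Later work connected the feature to oxygen vacancies and proposed that a vacancy level traps only one electron [3]. Final-state screening has been offered as another explanation [4]. The alloy Hubbard model and short-range order in alloys have been studied by mean field and cluster methods [5]. These calculations do not come with error bounds.

3) The homogeneous dilute system is usually treated by summing ladder diagrams [6]. In the continuum gas, diagrammatic and short-distance arguments predict a weak, inverted branch in the removal spectrum [7].

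4) The closest rigorous results concern static quantities: the ground state energy at low density [8] and momentum occupation numbers [9]. We know of none that gives the removal spectrum of the dilute lattice model, with or without disorder.

We prove an inequality that states how much inhomogeneity the feature requires, for any potential and any repulsion (Theorem 1). We then determine the dilute spectrum for a homogeneous system (Theorem 2) and for microscopic disorder (Theorem 3). The latter result covers the couplings used in [1]. Finally we treat arbitrary arrangements of the dopants at strong coupling (Theorem 4). The weight and position of the peak do not depend on the arrangement, in agreement with [1], but its width measures the size of the doped regions.

The model is defined on a periodic square or cubic lattice of side $L\ge8$, with the hopping $t$ as unit of energy:

$$H=\sum_{y,z,\sigma}h_{yz}c^\dagger_{y\sigma}c_{z\sigma}+\sum_y v_yn_y+\sum_yU_yn_{y\uparrow}n_{y\downarrow},\qquad U_y\ge0. \tag{1}$$

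Here $(hf)(y)=\sum_{y'\sim y}[f(y)-f(y')]$, with dispersion $\epsilon_k=2\sum_j(1-\cos k_j)$. Let $\psi$ be any normalized ground state of $H-\mu N$ in Fock space, with energy $E_0$, and put $K=H-\mu N-E_0\ge0$. The angle-integrated photoemission spectrum and its weight beyond the binding energy $E$ are

$$\nu(dE)=L^{-d}\sum_{y,\sigma}\|\mathbf 1(K\in dE)\,c_{y\sigma}\psi\|^2,\qquad W(E)=\nu\big((E,\infty)\big). \tag{2}$$

The total mass of $\nu$ is the density $n$. The local depth of the Fermi sea is $w_y=\min\{(\mu-v_y)_+,12\}$. Distances are taken in the maximum norm. Positive constants $C,c$ are independent of $L,\mu,v,U$ and $\psi$ unless stated otherwise.

**Theorem 1.** *For $d=2,3$, arbitrary $v_y$, arbitrary $U_y\ge0$ and $0<E\le12$,*

$$W(E)\le\frac{C}{E^2}\Big(L^{-d}\sum_yw_y^{\,d}+L^{-2d}\Big). \tag{3}$$

This is an inequality of Lieb–Thirring type [10] for an interacting spectral function. The semiclassical density is proportional to $w_y^{d/2}$, so the right side is the mean *square* of that density. In the thermodynamic limit, a peak at fixed $E$ holding a fixed fraction of the electrons requires $\max_y w_y\ge cn^{1/d}$. This is much larger than the Fermi energy, which is of order $n^{2/d}$. Potential fluctuations comparable to the Fermi energy therefore fail on every length scale, however much the repulsion is enhanced.

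For $v=0$ and $\mu>0$, a spin-polarized trial state gives $-\mu nL^d\le E_0\le-\sum_k(\mu-\epsilon_k)_+$. Hence $n\ge cw^{d/2}$ for large $L$, and (3) gives $W(E)/n\le Cn/E^2$ for every repulsion.

The proof starts from the amplitudes $\Phi(Y)=c_{y_r\sigma_r}\cdots c_{y_1\sigma_1}\psi$, where $Y=(y_1,\dots,y_r)$ and the spins are fixed. Commuting $K$ through the annihilators gives

$$\Big[K+V_Y+\sum_a(v_{y_a}-\mu)\Big]\Phi(Y)+(h\Phi)(Y)=0, \tag{4}$$

$$V_Y=\sum_aU_{y_a}n_{y_a,-\sigma_a}+\sum_{a<b}U_{y_a}\delta_{y_ay_b}\delta_{\sigma_a,-\sigma_b}\ \ge0 .$$

Here $h$ acts on all $dr$ coordinates. We will discard $K+V_Y\ge0$, as in the Schrödinger inequalities of the Hoffmann-Ostenhofs [11]. We combine this with a local use of the Pauli principle in the spirit of Dyson and Lenard [12], and with a local length of Fefferman–Phong type [13].

Put $p=(d+1)/2$. For an integer $1\le R\le L/4$, call the cube $Q_R(z)=\{y:|y-z|\le R\}$ *shallow* if $R\sum_{y\in Q_R(z)}w_y^p\le1$. In a shallow cube $\mu-v_y\le w_y\le 1$.

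**Lemma.** *If the cubes $Q_R(z_1),\dots,Q_R(z_r)$ are shallow, then $\|\Phi(z_1,\dots,z_r)\|^2\le C_rR^{-dr}$.*

*Proof.* Let $\rho=\|\Phi\|^2\le1$. On the product of the cubes define $\lambda(Y)=R-\max_a|y_a-z_a|$. Let $Y_0$ maximize $\lambda(Y)^{dr}\rho(Y)$, and write $\lambda,\rho_0$ for the values there. It suffices to show $\lambda^{dr}\rho_0\le C$, so we may assume $\lambda\ge8$. By maximality, $\rho(Y)\le2^{dr}\rho_0$ for $|Y-Y_0|\le\lambda/2$.

Choose a cutoff $0\le\chi\le1$ which is a product of one-particle factors, equals 1 at $Y_0$, and vanishes for $|Y-Y_0|>\lambda/4$. Its first and second differences can be taken $O(\lambda^{-1})$ and $O(\lambda^{-2})$. Put $\Psi=\chi\Phi$ and $F=\|\Psi\|^2$. Let primes denote values at neighbours of $Y$, and let $\Gamma[\Psi]=\sum\|\Psi'-\Psi\|^2$, summed over these neighbours. Direct expansion gives

$$hF+\Gamma[\Psi]=2\,\mathrm{Re}\langle\Psi,h\Psi\rangle,$$

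$$\langle\Psi,h\Psi\rangle=\chi^2\langle\Phi,h\Phi\rangle+\chi(h\chi)\rho+\sum(\chi-\chi')\langle\Phi,\Psi'-\Psi\rangle+\sum(\chi-\chi')^2\langle\Phi,\Phi'\rangle .$$

By (4), $\langle\Phi,h\Phi\rangle\le\rho\sum_aw_{y_a}$ on the support of $\chi$. Applying Cauchy–Schwarz to the third term, we obtain at every $Y$

$$hF+\tfrac12\Gamma[\Psi]\le b:=C\rho_0\Big(\lambda^{-2}+\sum_aw_{y_a}\mathbf 1\big(y_a\in Q_R(z_a)\big)\Big). \tag{5}$$

Let $P_s=e^{-sh}$. For $s\le L^2$ its one-particle kernel is a probability distribution bounded by $Cs^{-d/2}$. Jensen's inequality, shallowness and $d=2p-1$ give

$$\|P_sb\|_\infty\le C\rho_0\big[\lambda^{-2}+(s^{-d/2}R^{-1})^{1/p}\big]=C\rho_0\big[\lambda^{-2}+s^{-1}(\sqrt s/R)^{1/p}\big].$$

Take $\tau=\varepsilon^2\lambda^2$ with $\varepsilon<1$. Then $\tau\|P_\tau b\|_\infty$ and $\int_0^\tau\|P_sb\|_\infty ds$ are at most $C\sqrt\varepsilon\rho_0$. In particular,

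$$\rho_0=P_\tau F(Y_0)+\int_0^\tau P_shF(Y_0)\,ds\le\max P_\tau F+C\sqrt\varepsilon\rho_0 .$$

Differences commute with $P_s$, so by Jensen's inequality

$$\frac d{ds}P_s\|P_{\tau-s}\Psi\|^2=P_s\Gamma[P_{\tau-s}\Psi]\le P_\tau\Gamma[\Psi].$$

Integration gives the usual semigroup Poincaré inequality $P_\tau F\le\|P_\tau\Psi\|^2+\tau P_\tau\Gamma[\Psi]$. At a maximum of $P_\tau F$ we have $hP_\tau F\ge0$, so (5) gives $P_\tau\Gamma[\Psi]\le2P_\tau b$ there.

Finally, $P_\tau\Psi(Y)$ is a product of $r$ operators $\sum_yf(y)c_{y\sigma}$ applied to $\psi$, where each $f$ is a heat kernel times a cutoff. For fermions such an operator has norm $\|f\|_2\le C\tau^{-d/4}$. Altogether,

$$\rho_0\le C(\varepsilon\lambda)^{-dr}+C\sqrt\varepsilon\rho_0 .$$

A sufficiently small fixed $\varepsilon$ proves the claim. ∎

*Proof of Theorem 1.* Let $R_y$ be the largest $R$ for which $Q_R(y)$ is shallow, with $R_y=1$ if there is none. Then

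$$\langle n_y\rangle\le CR_y^{-d},\qquad\text{and}\qquad U_y\|c_{y\downarrow}c_{y\uparrow}\psi\|\le CR_y^{-d}\quad\text{if }\mu-v_y\le12. \tag{6}$$

The first bound is the lemma. For the second, take the scalar product of (4) with $\Phi(y,y)$, for opposite spins. This gives $U_y\|\Phi(y,y)\|\le24\|\Phi(y,y)\|+\sum\|\Phi'\|$. If $R_y\ge2$, the lemma with radius $R_y-1$ applies to every term on the right. If $R_y=1$, use $\|\Phi\|\le1$.

If $R_y<\lfloor L/4\rfloor$, then $Q_{R_y+1}(y)$ is not shallow. The Hardy–Littlewood maximal function of $w^p$ at $y$ is then at least $cR_y^{-2p}$. Since $d/p>1$, the maximal inequality in $\ell^{d/p}$ gives

$$\sum_yR_y^{-2d}\le C\sum_yw_y^d+CL^{-d}. \tag{7}$$

Let $S$ be any set of sites with $\mu-v_y\le12$, let $\partial S$ be its outer boundary, and let $h_S\ge0$ be the restriction of the matrix $h$ to $S$. On $S$, equation (4) with $r=1$ reads

$$\big[K+h_S+(v-\mu)_+\big]\Phi(y)=w_y\Phi(y)-U_yn_{y,-\sigma}\Phi(y)+\sum_{y'\sim y,\ y'\notin S}\Phi(y').$$

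The operator on the left commutes with $\mathbf 1(K>E)$ and is at least $E$ on its range. Using (6) and $w_y^2R_y^{-d}\le Cw_y^d+R_y^{-2d}$, we find for every $E>0$

$$E^2\sum_{y\in S,\sigma}\|\mathbf 1(K>E)c_{y\sigma}\psi\|^2\le C\sum_{y\in S}\big(w_y^d+R_y^{-2d}\big)+C\sum_{y\in\partial S}R_y^{-d}. \tag{8}$$

Take $S$ as large as allowed. Each remaining site has $w_y=12$, contributes at most 2 to $L^dW(E)$, and contributes at most $C$ to the boundary sum. Then (7) and (8) give (3). ∎

From here on $d=3$ and $U_y=U$. We first determine what the homogeneous system produces in place of a Hubbard band. Let $dk$ be the normalized measure on the Brillouin zone, and put

$$G_E(y)=\int\frac{e^{ik\cdot y}}{\epsilon_k+E}\,dk,\qquad\gamma=\tfrac12G_0(0)\approx0.1264,\qquad g=\frac U{1+\gamma U}.$$

**Theorem 2.** *Let $v=0$, and fix $U>0$ and $E>0$. As $L\to\infty$ and then $\mu\downarrow0$, for any choice of ground states,*

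$$\frac{W(E)}{n^2}\longrightarrow\frac{g^2}8\int_{\epsilon_k>E}\frac{dk}{\epsilon_k^2}. \tag{9}$$

The incoherent spectrum is thus the density of states of the empty band, reflected through the Fermi level and multiplied by $g^2n^2/8E^2$. This is the lattice counterpart of the branch predicted in [7].

*Proof.* Put $\kappa=\sqrt\mu$. Constants may now depend on $U$ and $E$. Both $W$ and $n$ are expectations of translation invariant operators, so we may take $\psi$ to be an eigenvector of translations.

(a) *Double occupancy.* Giuliani and Seiringer and Yin [8] proved that at fixed $U$ the energy per site in the thermodynamic limit is

$$\tfrac35(6\pi^2)^{2/3}\big(n_\uparrow^{5/3}+n_\downarrow^{5/3}\big)+g\,n_\uparrow n_\downarrow+o(n^2).$$

Subtract $\mu n$ and minimize. The kinetic energy confines the minimizers to $n=O(\kappa^3)$, and then to $n_\sigma=n_0(1+o(1))$ with $n_0=\kappa^3/6\pi^2$. Hence

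$$E_0/L^3=-\frac{2\mu^{5/2}}{15\pi^2}+gn_0^2+o(\kappa^6).$$

Let $D=\langle n_{0\uparrow}n_{0\downarrow}\rangle$. Using $\psi$ as a trial state at the coupling $U'$ gives $(U'-U)D\ge[g(U')-g(U)]n_0^2+o(\kappa^6)$. Let $U'\to U$ from both sides after $\mu\to0$. The same argument with $\mu'/\mu\to1$ determines $n$. Since $dg/dU=g^2/U^2$,

$$U^2D=g^2n_0^2(1+o(1)),\qquad n=2n_0(1+o(1)). \tag{10}$$

(b) *Removing a pair costs little energy and momentum.* Cubes of radius $c/\kappa$ are shallow, so $r$-electron amplitudes are $O(\kappa^{3r/2})$. Let $T_e$ be the translation by the unit vector $e$, with its phase fixed by $T_e\psi=\psi$. For $\Phi(y,z)=c_{z\downarrow}c_{y\uparrow}\psi$, equation (4) becomes

$$(K+12-2\mu+U\delta_{yz})\Phi(y,z)=\sum_e(1+T_e)\Phi(y,z-e)+O(\kappa^{9/2}),$$

with six terms in the sum.

Let $J$ be either $\mathbf 1(K>\kappa)$ or $\mathbf 1(|T_e-1|^2>\kappa)$ for one $e$, and put $m=\max_{y,z}\|J\Phi(y,z)\|$. In the second case $\|(1+T_{\pm e})J\|\le2-\kappa/4$. In both cases, taking norms at the maximum gives $(\kappa/2-2\kappa^2)m\le C\kappa^{9/2}$, so $m\le C\kappa^{7/2}$. Therefore $\Theta=\mathbf 1(K\le\kappa)\Phi(0,0)$ satisfies

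$$\|\Phi(y,y)-\Theta\|\le C(1+|y|)\kappa^{7/2},\qquad\|K\Theta\|+\|c_{y\sigma}\Theta\|\le C\kappa^{7/2}. \tag{11}$$

(c) *The partner of the emitted electron moves freely.* Put $u_y=c^\dagger_{y\downarrow}\Theta$. The anticommutation relations and (11) give

$$\langle u_z,u_y\rangle=D\delta_{zy}+o(\kappa^6),\qquad Ku_y=(hu)_y+O(\kappa^{7/2}),$$

uniformly in $y,z$. Since $\|e^{-ish}\|_{\ell^\infty\to\ell^\infty}\le e^{12|s|}$, Duhamel's formula yields, at each fixed time $s$,

$$D^{-1}\langle u_z,e^{-isK}u_y\rangle\longrightarrow\int e^{ik\cdot(z-y)-is\epsilon_k}\,dk .$$

By Lévy's continuity theorem and polarization, the corresponding spectral measures converge weakly. The limits have no atoms.

(d) *The spectrum.* With $J=\mathbf 1(K>E)$, equation (4) for one electron gives

$$Jc_{0\uparrow}\psi=-U\sum_yG_{K-\mu}(y)\,J\,c^\dagger_{y\downarrow}\Phi(y,y),$$

where $G$ is taken on the periodic lattice. For energies at least $E/2$ this kernel decays exponentially in $y$ and converges to the infinite-lattice kernel, both uniformly in the energy. By (11) we may replace $c^\dagger_{y\downarrow}\Phi(y,y)$ by $u_y$, with total error $o(\kappa^3)$. Step (c) then gives

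$$\frac{\|Jc_{0\uparrow}\psi\|^2}{U^2D}\longrightarrow\int_{\epsilon_k>E}\Big|\sum_yG_{\epsilon_k}(y)e^{ik\cdot y}\Big|^2dk=\int_{\epsilon_k>E}\frac{dk}{(2\epsilon_k)^2}.$$

Adding the other spin and using (10) proves (9). ∎

We next consider the binary alloy of [1]. There are $N_A=xL^3\ge1$ sites of type $A$, with $v_y=-\Delta$. The others, of type $B$, have $v_y=0$.

We start with microscopic disorder. For $\Delta>\Delta_c=1/G_0(0)\approx3.957$, a single well at the origin of the infinite lattice has exactly one bound orbital $\varphi>0$. Its energy $-E_b$ solves $\Delta G_{E_b}(0)=1$ [14]. Put

$$Z=\varphi(0)^2,\qquad\zeta=\frac Z{E_b}-\frac1{\Delta-\Delta_c},\qquad\theta=\frac{E_b}{Z^2}\Big(\frac1U+2\zeta\Big). \tag{12}$$

**Theorem 3.** *Fix $\Delta>\Delta_c$ and $U>0$ with $\theta<1$. Take a sequence of alloys with $x\to0$, $\mu\to0$ and $\mu_+^3/x\to0$. Suppose that, for each $R$, the fraction of $A$ sites with another $A$ site within distance $R$ tends to zero. Then*

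$$\frac{W(E)}x\longrightarrow\begin{cases}1,&0<E<E_b,\\0,&E>E_b.\end{cases}$$

The hypotheses allow random substitution. They also allow $\mu$ of order $x^{2/3}$, the Fermi energy of a metal whose density is of order $x$.

*Proof.* Constants may depend on $\Delta$, $U$ and $E$.

(a) *One well binds exactly one electron.* For the single well write $c_{y\sigma}=\varphi(y)b_\sigma+a_{y\sigma}$, where $b_\sigma$ annihilates the bound orbital. The one-body Hamiltonian is $-E_bN_b+H_\perp$, where $H_\perp\ge0$ acts on the orbitals orthogonal to $\varphi$.

The diagonal element of $(h+v+E)^{-1}$ is $G_E(0)+\Delta G_E(y)^2/[1-\Delta G_E(0)]$. It has a finite limit as $E\downarrow0$. Let $\zeta_y$ be this limit with the bound-state term $-\varphi(y)^2/E_b$ removed. Then $\zeta_0=\zeta$, and Cauchy–Schwarz in the one-particle space gives

$$\sum_\sigma a^\dagger_{y\sigma}a_{y\sigma}\le\zeta_yH_\perp. \tag{13}$$

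Let $\Pi_j$ project on $N_b=j$. For any vector $\Theta$, with $\Theta_j=\Pi_j\Theta$,

$$\Pi_0c_{0\downarrow}c_{0\uparrow}\Theta=Zb_\downarrow b_\uparrow\Theta_2+\sqrt Z(b_\downarrow a_{0\uparrow}-b_\uparrow a_{0\downarrow})\Theta_1+a_{0\downarrow}a_{0\uparrow}\Theta_0 .$$

Since $\|a_{0\sigma}\|^2=1-Z$, this implies

$$Z\|\Theta_2\|\le\|c_{0\downarrow}c_{0\uparrow}\Theta\|+\sqrt{2Z\zeta}\,\|H_\perp^{1/2}\Theta_1\|+\sqrt{(1-Z)\zeta}\,\|H_\perp^{1/2}\Theta_0\| .$$

By Cauchy–Schwarz, $E_b\Pi_2\le\theta(Un_{0\uparrow}n_{0\downarrow}+H_\perp)$. Dropping the repulsion away from the origin, we find that the single-well Hamiltonian $H_1$ obeys, for all particle numbers,

$$H_1+E_b\ge E_b(\Pi_0-\Pi_2)+Un_{0\uparrow}n_{0\downarrow}+H_\perp\ge c\,(\Pi_0+\Pi_2+H_\perp). \tag{14}$$

(b) *The same holds inside the alloy.* Let $R\to\infty$ so slowly that $|\mu|R^2\le1$, $R\le L/16$, and all but $o(N_A)$ wells have no other well within $4R$. Call these wells isolated, and put one at the origin. The definition of $R_y$ gives

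$$R_y\ge c\min\{\operatorname{dist}(y,A),\ \mu_+^{-1/2},\ L\}. \tag{15}$$

By (6), $\langle n_y\rangle\le C|y|^{-3}$ for $1\le|y|\le2R+1$.

Choose $\chi,\eta\ge0$ with $\chi^2+\eta^2=1$ and differences $O(1/R)$, such that $\chi=1$ for $|y|\le R$ and $\chi=0$ for $|y|\ge2R$. Localization in Fock space [15] provides states $\omega_\chi$ and $\omega_\eta$ whose normal-ordered expectations are those of $\psi$ with $c_{y\sigma}$ replaced by $\chi_yc_{y\sigma}$ and $\eta_yc_{y\sigma}$, respectively.

The on-site one-body terms split exactly between the two states. The repulsion can only decrease, because $\chi^4+\eta^4\le1$. The hopping terms change by a relative amount $1-\chi_y\chi_{y'}-\eta_y\eta_{y'}=O(R^{-2})$, in a shell holding $O(1)$ electrons. Hence

$$\omega_\chi(H-\mu N)+\omega_\eta(H-\mu N)\le E_0+o(1).$$

The state $\omega_\eta$ has no electron in $|y|\le R$. Adding one in the truncated orbital $\varphi$ gives a trial state, so $E_0\le\omega_\eta(H-\mu N)-E_b+o(1)$. Also $|\mu|\,\omega_\chi(N)\le CR^{-2}\log R$. Therefore $\omega_\chi(H_1)\le-E_b+o(1)$, and (14) gives $\omega_\chi(\Pi_0+\Pi_2+H_\perp)\to0$.

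Fix $y$. Near $y$ the states $\omega_\chi$ and $\psi$ agree. Using (13) and $[(h+v+E_b)c_\sigma]_y=[(h+v+E_b)a_\sigma]_y$, we obtain

$$\langle n_y\rangle\to\varphi(y)^2,\qquad \|c_{y\downarrow}c_{y\uparrow}\psi\|\to0,\qquad\|[(h+v+E_b)c_\sigma]_y\psi\|\to0 .$$

Equation (4) now gives $\|(K-E_b)c_{y\sigma}\psi\|\to0$. The local spectrum at $y$ thus tends to $\varphi(y)^2\delta(E-E_b)$, uniformly over the isolated wells.

(c) *Summation.* Fix an integer $q\ge1$ and apply (8) to $S=\{y:\operatorname{dist}(y,A)>q\}$. Its boundary has at most $Cq^2N_A$ sites. By (15), $S$ contributes at most $C/q+o(1)$ to $W(E)/x$. Sites within $q$ of a well that is not isolated contribute $o(1)$. By (b), the remaining sites contribute $\mathbf 1(E<E_b)\sum_{|y|\le q}\varphi(y)^2+o(1)$. Let $q\to\infty$. ∎

Theorems 2 and 3 show that (3) has the correct order in two opposite situations. For a uniform shallow potential $W$ is of order $\mu^3$, and for rare deep wells it is of order $x$.

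We now let the $A$ sites cluster on any scale, up to macroscopic domains. If $N_{AB}$ is the number of bonds joining unlike sites, then

$$\ell=6N_A/N_{AB}$$

is the mean chord length of the $A$ regions along the lattice axes. A large random alloy has $\ell=1/(1-x)$, and macroscopic domains have $\ell\to\infty$. Put $\Delta_*=\min\{\Delta,U-\Delta\}$, $E_A=\Delta+\mu-6$ and $\Omega=\Delta_*^{1/3}$. The moments of the incoherent peak are

$$M_j=\int_{|E-E_A|\le\Omega}(E-E_A)^j\,\nu(dE).$$

**Theorem 4.** *Let $|\mu|\le12$ and let $\Delta_*$ exceed an absolute constant. For every arrangement of the $A$ sites and every ground state,*

$$|M_0-x|+|M_1|+\Big|M_2-6x\Big(1-\frac1\ell\Big)\Big|\le C\Delta_*^{-2/3}\,(x+\mu_+^3). \tag{16}$$

Counting the paths of a hole to obtain the moments of a Hubbard band goes back to Harris and Lange and to Brinkman and Rice [16]. Theorem 4 adds an error bound that is uniform in the volume, the geometry and the magnetic state, in the presence of metallic electrons.

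*Proof.* Write $K=K_{\rm at}+T$, where $T$ is the sum over bonds of the hopping terms $T_{yy'}$ and $K_{\rm at}$ is diagonal in the occupation numbers. Let $O$ have bounded norm, act on a bounded number of sites, and satisfy $[K_{\rm at},O]=\lambda O$. Then

$$\|(K-\lambda)O\psi\|=\|[T,O]\psi\|\le C. \tag{17}$$

If $\lambda<0$, positivity of $K$ gives $\|O\psi\|\le C/|\lambda|$.

Split $c_{y\sigma}=e_{y\sigma}+f_{y\sigma}$ with $f_{y\sigma}=c_{y\sigma}n_{y,-\sigma}$. On an $A$ site, the operators $e$, $e^\dagger$ and $f$ have $\lambda=E_A$, $-E_A$ and $E_A-U$. On a $B$ site, $f$ has $\lambda=\mu-6-U$. Thus $f\psi=O(1/\Delta_*)$ on every site, and $e^\dagger\psi=O(1/\Delta_*)$ on $A$ sites.

Fix $y\in A$. Let $\Pi$ project on the configurations in which $y$ and its $A$ neighbours are singly occupied and none of its $B$ neighbours is doubly occupied. The preceding bounds give $\|(1-\Pi)\psi\|\le C/\Delta_*$. A hop makes $y$ empty or doubly occupied, so $e_{y\sigma}T_{yy'}\Pi=0$. It follows that

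$$(K-E_A)e_{y\sigma}\psi=\alpha+\beta+O(1/\Delta_*),$$

where $\alpha$ and $\beta$ are the sums of $T_{yy'}e_{y\sigma}\Pi\psi$ over the $A$ neighbours and the $B$ neighbours $y'$, respectively.

The operators in $\alpha$ have $\lambda=E_A$, and those in $\beta$ have $\lambda=E_A-\Delta$. With $J=\mathbf 1(|K-E_A|\le\Omega)$, (17) gives

$$\|J\beta\|\le C/\Delta_*,\qquad\|(1-J)\alpha\|+\|(1-J)e_{y\sigma}\psi\|\le C/\Omega .$$

Consequently,

$$Jc_{y\sigma}\psi=Je_{y\sigma}\psi+O(1/\Delta_*),\qquad(K-E_A)Jc_{y\sigma}\psi=J\alpha+O(\Omega/\Delta_*).$$

Up to errors $O(\Omega^{-2}+\Omega/\Delta_*)=O(\Delta_*^{-2/3})$, the three local moments are therefore $\|e_{y\sigma}\Pi\psi\|^2$, $\langle e_{y\sigma}\psi,\alpha\rangle$ and $\|\alpha\|^2$.

The first of these sums over spin to $\|\Pi\psi\|^2=1-O(\Delta_*^{-2})$. The second vanishes, because $y$ is empty in one vector and occupied in the other. In $\alpha$, each $T_{yy'}$ moves the hole isometrically from $y$ to $y'$, and different $y'$ give orthogonal vectors. So $\|\alpha\|^2=m_y\|e_{y\sigma}\Pi\psi\|^2$, where $m_y$ is the number of $A$ neighbours of $y$. Summing over $A$ and using $\sum_{y\in A}m_y=6N_A-N_{AB}$ gives the main terms of (16).

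It remains to bound emission from the $B$ sites. The window lies above $\Delta/2$. By (7) and (8) with $S=B$, their weight per lattice site in the window is at most $C\Delta^{-2}(x+\mu_+^3)$. Even after multiplication by $\Omega^2$ this is within the stated error. ∎

Suppose $\mu_+^3=O(x)$, and let $\sigma^2$ be the variance of the peak. Restoring $t$, Theorem 4 gives

$$\frac1\ell=1-\frac{\sigma^2}{6t^2}+O\big((t/\Delta_*)^{2/3}\big). \tag{18}$$

The angle-integrated spectrum therefore determines $\ell$ as long as $\ell\ll(\Delta_*/t)^{2/3}$, and bounds it from below otherwise. To leading order, random substitution gives $\sigma=\sqrt{6x}\,t$ and macroscopic separation gives $\sigma=\sqrt6\,t$.

To compare with experiment we take the estimates of [1]: a bandwidth $12t=2.5$ eV, $\Delta=2.4$ eV and $U=4.6$ eV. Then $g\approx5.8t$. At $E=1$ eV the integral in (9) is less than $E^{-2}$, so the leading term of $W/n$ is below $0.19\,n$. The homogeneous model thus gives less than two percent at $n=0.1$, to leading order.

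For the alloy, the closed-walk expansion

$$G_E(0)=\xi^{-1}+6\xi^{-3}+90\xi^{-5}+1860\xi^{-7}+44730\xi^{-9}+\cdots,\qquad \xi=E+6,$$

gives $E_b\approx6.05t\approx1.26$ eV, $Z\approx0.95$, $\zeta\approx0.025$ and $\theta\approx0.64$. Theorem 3 therefore applies at these couplings, and puts one electron per $A$ site close to the observed 1.3 eV. This agreement is only as good as the estimate of $\Delta$.

At $x=0.2$, the leading term of (18) gives widths $\sigma$ of 0.23 eV for the random alloy and 0.51 eV for macroscopic domains. These two numbers are indicative, since $\Delta_*\approx10t$ is only moderately large and we have not evaluated the constants in (3) and (16). All our results concern the single-band model (1) at zero temperature. They do not exclude polaronic or screening mechanisms outside that model, and phonon and instrumental broadening must be subtracted before (18) is used.

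In summary, an intense incoherent peak in a dilute Hubbard system requires potential wells much deeper than the Fermi energy, whatever the repulsion. A homogeneous system gives only a reflected image of the band, with weight of order $n^2$. Isolated wells satisfying $\theta<1$ give a line of weight $x$ at the one-electron binding energy. At strong coupling, clustering leaves the weight and position of the line unchanged and broadens it according to (18), so the length scale of the inhomogeneity can be read from angle-integrated data.

---

[1] H. Kajueter, G. Kotliar, D. D. Sarma and S. R. Barman, arXiv:cond-mat/9608021; see also arXiv:cond-mat/9609259.

[2] A. Fujimori et al., Phys. Rev. B **46**, 9841 (1992).

[3] C. Lin and A. A. Demkov, Phys. Rev. Lett. **111**, 217601 (2013); H. O. Jeschke, J. Shen and R. Valentí, arXiv:1407.7060; S. Backes et al., arXiv:1602.06909.

[4] Y. Ishida et al., arXiv:0712.3083.

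[5] K. Byczuk, W. Hofstetter and D. Vollhardt, Phys. Rev. B **69**, 045112 (2004); M. S. Laad and L. Craco, arXiv:cond-mat/0409031.

[6] V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958); J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963); D. Hansen, E. Perepelitsky and B. S. Shastry, arXiv:1102.1393.

[7] R. Combescot, F. Alzetto and X. Leyronas, Phys. Rev. A **79**, 053640 (2009); W. Schneider and M. Randeria, arXiv:0910.2693.

[8] A. Giuliani, arXiv:math-ph/0611034, Theorem 1; R. Seiringer and J. Yin, arXiv:0712.2810, Theorem 1. Their $8\pi a$ is our $g$.

[9] M. F. Lapa, arXiv:2106.13818; N. Benedikter, E. L. Giacomelli, A. B. Lauritsen and S. Lill, arXiv:2602.12067.

[10] E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[11] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[12] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).

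[13] C. Fefferman, Bull. Amer. Math. Soc. **9**, 129 (1983).

[14] G. F. Koster and J. C. Slater, Phys. Rev. **96**, 1208 (1954).

[15] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999); M. Lewin, arXiv:1009.2836.

[16] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).
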